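# Can a Steady Accelerator Reach the Planck Energy?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove in general relativity, with no assumption about shape, that a static accelerator made of gravitationally attractive matter can give a unit charge the energy $W$ only if it outweighs its high voltage terminal by a factor $\exp(2W^2/\alpha m_{Pl}^2)$. Exact solutions attain this factor. We extend the bound to rotating devices and to a positive cosmological constant, and find sub-Planckian limits for the parameters of our universe. A traveling wave solution shows that time independence cannot be dropped.

## 1. Introduction

The Planck energy $m_{Pl}=1.22\times10^{19}$ GeV has a classical companion, the voltage $c^2/\sqrt G=1.04\times10^{27}$ V. We use Gaussian units with $G=c=\hbar=1$, so that both equal one and the proton charge is $\sqrt\alpha$. To gain the Planck energy, a proton must fall through a potential $V=\alpha^{-1/2}=11.7$. Does gravity allow such a potential to be maintained?

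Casher and Nussinov [1] examined a long list of devices and conjectured that no accelerator in our universe can reach $m_{Pl}$. One of their arguments was meant to be independent of all details. A field $E$ filling a region of size $R$ collapses unless $E^2R^3\lesssim R$, so that

$$W=\sqrt\alpha\,ER\lesssim\sqrt\alpha\;m_{Pl}.\tag{1}$$

Kardashev [2] obtained the same scale for magnetized black holes. Lacki [3], reviewing the subject, notes that Eq. (1) presupposes a roughly spherical field region and leaves numerical factors open. These factors matter, since only a factor of twelve is missing.

A field spread over many length scales can also evade the estimate. Nicolis [4] showed this for a scalar field, in Newtonian gravity and neglecting the weight of the sources. A logarithmic profile then gives an excursion growing like the square root of the logarithm of the size of the apparatus (see also [5]). He asked whether this survives in general relativity when the sources gravitate and obey energy conditions, and what happens there without spherical symmetry.

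We answer both questions for the electromagnetic potential, and replace Eq. (1) by an exact law. For a static device of any shape it reads

$$M\;\ge\;m\,\exp\!\left(\frac{2W^2}{\alpha\,m_{Pl}^2}\right).\tag{2}$$

Here $M$ is the total gravitating mass. The mass $m$ is that of the "terminal", the region from which a unit charge gains at least $W$. The only requirement on the building material is $\rho+3p\ge0$.

Equality in Eq. (2) occurs for every $W$, so no universal ceiling of the form (1) exists. The price of the Planck energy, however, is a mass ratio $e^{2/\alpha}\approx10^{119}$.

We begin by specifying the class of devices.

## 2. Steady Accelerators

We call an accelerator steady if its metric and electromagnetic field are independent of time. Capacitors, DC columns of any length, and unipolar inductors such as aligned magnetized rotators are examples. The metric is

$$ds^2=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).\tag{3}$$

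We assume that the slices of constant $t$ are maximal, meaning that their extrinsic curvature $K_{ij}$ is traceless. This is automatic in the static case $\beta=0$, and for axisymmetric devices whose shift $\beta$ is azimuthal. General existence theorems for such slices are given in [6].

Gradients and norms refer to $h_{ij}$, and integrals with no indicated measure are over proper volume. The fields $E,B$ are those seen by observers moving normally to the slices.

By Faraday's law $NE+\beta\times B$ is curl free. We assume that it has a single valued potential, as it must in a simply connected region:

$$NE+\beta\times B=-\nabla\phi .\tag{4}$$

A test particle of charge $q$ and energy $W=-p_t$ conserves $W+q\phi$. Whatever its path, it gains $qV$ in going from $\phi=V$ to $\phi=0$. We take $q>0$ and ignore radiation losses.

The device occupies a compact connected region $D$ of a slice. The boundary of $D$ consists of a "wall", on which $\phi\le0$, and possibly of black hole horizons, on which $N=0$. Elsewhere $N>0$. All fields are smooth up to the boundary, except that we allow thin shells, across which $N$ and $\phi$ are continuous. Energies are referred to the top of the gravitational well, so that $N\le1$ in $D$.

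Since the trace of $K_{ij}$ vanishes at all times, its evolution equation reduces to the standard lapse equation

$$\nabla^2N+\Lambda N=N\left[K_{ij}K^{ij}+E^2+B^2+4\pi(\rho+3p)\right].\tag{5}$$

Here $\rho$ is the energy density, and $3p$ the sum of the principal pressures, of everything except the Maxwell field. Our one assumption about this matter is that it attracts:

$$\rho+3p\ge0 .\tag{6}$$

This is a consequence of the strong energy condition. It holds for gases, plasmas and radiation, and for any solid whose tensions are below a third of its rest energy density.

Equation (5) identifies the gravitating, or Tolman–Komar, mass [7]. It is the nonnegative measure

$$d\mu=\frac{\nabla^2N+\Lambda N}{4\pi}\,d(\mathrm{vol})+\frac{|\nabla N|}{4\pi}\,dA\Big|_{\rm horizons},\qquad M\equiv\mu(D).\tag{7}$$

A horizon of area $A$ and surface gravity $\kappa$ contributes $\kappa A/4\pi$. On a horizon the derivative of $N$ along the outward normal of $D$ is $-|\nabla N|$. Green's formula therefore gives

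$$\int u\,d\mu+\frac1{4\pi}\int\nabla u\cdot\nabla N=\frac{\Lambda}{4\pi}\int uN\tag{8}$$

for every Lipschitz function $u$ which vanishes on the wall.

To measure frame dragging, choose constants $v,b\ge0$ such that throughout $D$

$$|\beta|^2\le v^2N^2+b^2,\qquad\text{and put}\qquad k(N)=1+v^2+\frac{b^2}{N^2}.\tag{9}$$

Such constants always exist. A static device has $v=b=0$. Any device without an ergoregion admits $v=1$, $b=0$. The Kerr exterior, for any spin, admits $v=0$, $b=1$.

From Eq. (4) and the Schwarz inequality,

$$|\nabla\phi|^2\le(N|E|+|\beta||B|)^2\le kN^2(E^2+B^2).\tag{10}$$

Together with Eqs. (5) and (6) this yields

$$d\mu\;\ge\;\frac{|\nabla\phi|^2}{4\pi kN}\,d(\mathrm{vol}).\tag{11}$$

## 3. The Mass Needed for a Given Voltage

Let $\Lambda=0$ for now. Fix $V>0$ and $0\le N_0<1$, with $N_0>0$ if $b>0$. The terminal and its mass are

$$T=\{\phi\ge V,\;N\ge N_0\},\qquad m=\mu(T).\tag{12}$$

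For $N_0=0$ the terminal is simply the region at potential $V$ or higher. Our main result is the following.

*Every steady accelerator obeying Eq. (6) satisfies*

$$M\ge m\,e^{V^2/\sigma^2},\qquad \sigma^2=\tfrac12(1+v^2)(1-N_0^2)+b^2\ln\frac1{N_0},\tag{13}$$

*where the last term is absent if $b=0$.*

To prove this we weigh the mass exponentially and optimize the exponent, as in Chernoff's method for tail probabilities [8]. The weight must involve the redshift as well as the potential. For $a>0$ define

$$\psi=\min(\phi,V),\qquad g=a\psi-\frac{a^2}{4}\int_N^1k(n)\,n\,dn .\tag{14}$$

The integral equals $\sigma^2$ when $N=N_0$, and

$$\nabla g=a\nabla\psi+\tfrac14a^2kN\,\nabla N .$$

Let $P$ be the set where $g>0$. Take $u=e^g-1$ on $P$ and $u=0$ elsewhere. This function vanishes on the wall, where $\phi\le0$ and $N\le1$. If $b>0$ it also vanishes near the horizons, where $g\to-\infty$, so it is Lipschitz in all cases. Equation (8) becomes

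$$\int_Pe^g\,d\mu+\frac1{4\pi}\int_Pe^g\,\nabla g\cdot\nabla N=\mu(P)\le M.\tag{15}$$

Consider first the part of $P$ where $\phi<V$. By Eq. (11), the combined integrand there is at least $e^g/4\pi$ times

$$\frac{|\nabla\phi|^2}{kN}+a\nabla\phi\cdot\nabla N+\frac{a^2kN}{4}|\nabla N|^2=\frac1{kN}\left|\nabla\phi+\frac{akN}{2}\nabla N\right|^2\ge0 .\tag{16}$$

This part may be discarded. Where $\phi\ge V$ we have $\nabla\psi=0$ almost everywhere. There $\nabla g\cdot\nabla N\ge0$, and this term may be discarded too. Hence

$$M\ge\int_{P\cap\{\phi\ge V\}}e^g\,d\mu .$$

Now choose $a=2V/\sigma^2$. On $T$ we have

$$g\ge aV-\tfrac14a^2\sigma^2=V^2/\sigma^2>0 .$$

Thus $T\subset P$, and Eq. (13) follows.

An isolated device in asymptotically flat space needs no wall. Let $N\to1$ and $\phi\to0$ at infinity. Since $N$ is subharmonic, $N\le1$ everywhere. Apply Eq. (13) inside a large sphere, after subtracting from $\phi$ and $V$ the maximum of $\phi$ on that sphere, and let the radius grow. The subtracted constant tends to zero. By Eq. (7), $\mu(D)$ is the flux of $\nabla N/4\pi$ through the sphere, which tends to the mass seen from infinity. So Eq. (13) holds with $M$ equal to this total mass.

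For a static device and $N_0=0$ we obtain

$$M\ge m\,e^{2V^2},\tag{17}$$

which is Eq. (2). At $V=\alpha^{-1/2}$ the factor is $e^{274}\approx10^{119}$. If all the matter in the observable universe, about $10^{57}$ g, were built into such a machine, its terminal could have a gravitating mass of at most about $10^{-62}$ g.

The terminal may be a black hole at potential $\phi_H$, surrounded by any static arrangement of charged matter obeying Eq. (6). Then

$$M\ge\frac{\kappa A}{4\pi}\,e^{2\phi_H^2},$$

which strengthens the familiar bound $M\ge\kappa A/4\pi$ (see [9]). As a check, the Reissner–Nordström solution has $4\pi M/\kappa A=(1+\phi_H^2)/(1-\phi_H^2)$. This indeed exceeds $e^{2\phi_H^2}$, and the two agree through order $\phi_H^4$.

## 4. Can the Bound Be Saturated?

The Reissner–Nordström potential never exceeds one. It is therefore conceivable that Eq. (17) is wasteful and that large voltages do not occur at all. In fact the static bound is the best possible.

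*Let $M,V>0$, and let either $N_0=0$ or $1/(10V^2)\le N_0<1$. There is a static, asymptotically flat solution, with matter obeying the dominant and strong energy conditions, for which $M=m\exp[2V^2/(1-N_0^2)]$. For $N_0>0$ it has no horizon.*

The square in Eq. (16) vanishes if $\phi$ is linear in $N^2$, a relation of the type introduced by Weyl (see [10]). This leads us to a continuous nest of spherical capacitors. Put

$$U=\frac{V}{1-N_0^2},\qquad R=4U^2M,\qquad \ell(r)=\ln\Big(1+\frac Rr\Big),$$

and take

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{\ell}{2U^2},\qquad\phi=\frac{\ell}{2U}.\tag{18}$$

At large distances $f=1-2M/r+O(r^{-2})$. For $r\ll R$ the potential has the logarithmic shape found in [4].

With $x=R/(r+R)$ we have $\ell=-\ln(1-x)$ and $r\ell'=-x$. The field, and the gravitating mass within radius $r$, are

$$E=-\phi'=\frac{x}{2Ur},\qquad \mu(r)=\tfrac12r^2f'=\frac{Mr}{r+R}=Me^{-\ell}.\tag{19}$$

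For a metric of this form, Einstein's equations give the matter variables as

$$8\pi\rho=-8\pi p_r=\frac{1-f-rf'}{r^2}-E^2,\qquad 8\pi p_\perp=\frac{\mu'(r)}{r^2}-E^2 .$$

Since $rf'=x/2U^2$ and $\mu'=x^2/4U^2=r^2E^2$, we find

$$p_\perp=0,\qquad \rho=-p_r=\frac{\ell-x-x^2/2}{16\pi U^2r^2}=\frac1{16\pi U^2r^2}\sum_{j\ge3}\frac{x^j}{j}>0 .\tag{20}$$

This is a cloud of radial strings [11], carrying the charge required by Gauss's law. It satisfies both energy conditions, with $\rho+3p=0$. The Bianchi identity guarantees that the forces on it balance.

We use Eq. (18) down to the radius $r_0$ at which $f=N_0^2$. There

$$\phi=V,\qquad \ell=2U^2(1-N_0^2)=\frac{2V^2}{1-N_0^2},$$

so Eq. (19) gives the claimed equality. If $N_0=0$, then $r_0$ is a simple zero of $f$. The terminal is a regular black hole horizon and the construction is complete.

If $N_0>0$, we fill $r<r_0$ with flat space at constant potential. The junction conditions [12] require a charged shell with surface density and pressure

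$$\Sigma=\frac{1-N_0}{4\pi r_0},\qquad \Pi=-\frac\Sigma2+\frac{f'(r_0)}{16\pi N_0}.\tag{21}$$

Both $\Sigma$ and $\Sigma+2\Pi$ are positive, so the strong condition holds. The gravitating mass of the shell is $4\pi r_0^2N_0(\Sigma+2\Pi)=\mu(r_0)$, as it should be.

The dominant condition, $\Pi\le\Sigma$, reads $r_0f'(r_0)\le6N_0(1-N_0)$. Because $rf'<1/2U^2$, it is enough that

$$12U^2N_0(1-N_0)=\frac{12V^2N_0}{(1-N_0)(1+N_0)^2}\ge1 .$$

The denominator is at most $32/27$, so this follows from $V^2N_0\ge1/10$. This completes the proof.

A particle of mass $m_0$ released at the shell has energy $m_0N_0+qU(f-N_0^2)$ at radius $r$. For $2qUN_0>m_0$ this exceeds $m_0\sqrt f$ at all $r>r_0$, and the particle escapes.

For example, take $N_0^2=0.99$ and $V=12$. The metric is everywhere within about one percent of flat space, and yet a proton emerges with more than $m_{Pl}$. Equation (1) is a fair estimate for fields with a single scale. As a statement about all three dimensional configurations, which is how it appears in Section 6 of [1], it is false.

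## 5. Accelerators and Vacuum Energy

A positive cosmological constant repels, and might offset the weight of the field in a very large device. We now bound this effect. Take $\Lambda>0$, $b=0$ and $N_0=0$, so that $k=1+v^2$ is constant.

Let $\lambda$ be the infimum of $\int|\nabla w|^2/\int w^2$ over functions $w$ on $D$ which vanish on the wall. Define

$$\epsilon=\frac{\Lambda}{2\lambda},\qquad M_*=M+\frac\Lambda{4\pi}\int N,\qquad L=\ln\frac{M_*}{m}.$$

*Then Eq. (13) is replaced by*

$$V^2\le(1+v^2)\left(\tfrac12L+\epsilon L^2\right).\tag{22}$$

We may assume $m>0$. For $0<\tau<1/\epsilon$, set

$$g=a\psi-\tfrac12\tau(1-N^2),\qquad a=2\sqrt{\tau(1-\epsilon\tau)/k},$$

and define $P$ and $u$ as before. Let $w=e^{g/2}-1$ on $P$ and $w=0$ elsewhere. Then $u=w^2+2w\le2w^2+1$. Using $N\le1$ and the definition of $\lambda$,

$$\Lambda\int uN\le\Lambda\int N+\frac{2\Lambda}{\lambda}\int|\nabla w|^2=\Lambda\int N+\epsilon\int_Pe^g|\nabla g|^2 .$$

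Equation (8) now gives

$$\int_Pe^g\,d\mu+\frac1{4\pi}\int_Pe^g\left(\nabla g\cdot\nabla N-\epsilon|\nabla g|^2\right)\le M_* .\tag{23}$$

Since $\tau N\nabla N=\nabla g-a\nabla\psi$ and $N\le1$, the bracket is at least

$$\frac1N\left[\Big(\frac1\tau-\epsilon\Big)|\nabla g|^2-\frac a\tau\nabla g\cdot\nabla\psi\right].$$

Where $\phi\ge V$ this is nonnegative. Where $\phi<V$ we add the term $|\nabla\phi|^2/kN$ supplied by Eq. (11). By our choice of $a$ the sum is

$$\frac1{kN}\left|\nabla\phi-\frac{ka}{2\tau}\nabla g\right|^2\ge0 .$$

On $T$ we have $g\ge aV-\tau/2$. If this number is positive, then $T\subset P$ and Eq. (23) shows that it is at most $L$. Otherwise it is at most $L$ trivially, since $L>0$. In either case

$$V^2\le\frac{k\,(L+\tau/2)^2}{4\tau(1-\epsilon\tau)} .$$

The choice $\tau=2L/(1+4\epsilon L)$ yields Eq. (22).

For orientation, a flat ball of radius $R$ has $\lambda=\pi^2/R^2$. Thus $\epsilon<0.01$ even when $R$ is a quarter of the de Sitter radius $\sqrt{3/\Lambda}$.

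## 6. Vacuum Breakdown and the Largest Available Energy

The bounds so far would allow a high voltage if $m$ were tiny, for instance because the terminal is strongly redshifted. Microphysics restricts this option. A field of limited strength cannot have a very sharp peak of potential, and a broad peak contains a great deal of field energy.

Suppose that $E^2+B^2\le E_c^2$ throughout $D$. In the static case $|E|\le E_c$ suffices. Let the particle be released at a point where $\phi=V_0$. For some $\delta>0$, let $S$ be the set of points of $D$ within distance $\delta/E_c$ of that point, and assume $N\ge N_0$ on $S$. Define the capacitance of $S$ by

$$C=\inf\frac1{4\pi}\int_{N\ge N_0}|\nabla u|^2 ,$$

where $u\ge1$ on $S$ and $u=0$ on the wall. It is a purely geometric quantity. In flat space it is at least the radius $\delta/E_c$.

Put $k_0=1+v^2+b^2/N_0$, omitting the last term if $b=0$. Then $kN^2\le kN\le k_0$ wherever $N\ge N_0$. By Eq. (10), or by Eq. (4) in the static case, $|\nabla\phi|\le\sqrt{k_0}\,E_c$ on $S$. Hence $\phi\ge V_0-\sqrt{k_0}\,\delta$ there.

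Let $V=V_0-2\sqrt{k_0}\,\delta$. We may suppose $V>0$, since otherwise the conclusions below are trivial. The function $u=\max(\phi-V,0)/(\sqrt{k_0}\,\delta)$ is admissible in the definition of $C$. With Eq. (11) this gives

$$\delta^2C\le\frac1{4\pi k_0}\int_T|\nabla\phi|^2\le m .\tag{24}$$

Let $L_c=\max\{0,\ln(M_*/\delta^2C)\}$, with $M_*=M$ when $\Lambda=0$. Equations (13) and (22) now give

$$V_0\le2\sqrt{k_0}\,\delta+\sigma\sqrt{L_c}\qquad(\Lambda=0),\tag{25}$$

$$V_0\le\sqrt{1+v^2}\left(2\delta+\sqrt{\tfrac12L_c+\epsilon L_c^2}\right)\qquad(\Lambda>0,\;b=N_0=0).\tag{26}$$

To evaluate these we take $\delta=0.1$ and use three inputs.

1. $E_c$ is the field $m_e^2/\sqrt\alpha$ at which the vacuum breaks down into pairs [13]. In our units $1/E_c=7.9\times10^{10}$ cm.
2. $M_*\le10^{29}$ cm, or $1.3\times10^{57}$ g. This is about the mass of all matter in the observable universe.
3. $C$ is at least its flat space value, $7.9\times10^9$ cm.

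Then $L_c\le48.6$, and the energy gain $\sqrt\alpha\,V_0$ of a unit charge obeys the following limits.

| Device | Parameters | Gain at most |
|---|---|---|
| Static | $v=b=0$, $\Lambda=0$ | $0.44\,m_{Pl}$ |
| Rotating, no ergoregion | $v=1$, $b=0$, $\Lambda=0$ | $0.62\,m_{Pl}$ |
| Frame dragging as strong as in Kerr | $v=0$, $b=1$, $N_0=0.2$, $\Lambda=0$ | $0.91\,m_{Pl}$ |
| Static, with vacuum energy | $v=b=0$, $\epsilon\le0.01$ | $0.61\,m_{Pl}$ |
| Rotating, no ergoregion, with vacuum energy | $v=1$, $b=0$, $\epsilon\le0.01$ | $0.87\,m_{Pl}$ |

The third input is an assumption, since strong curvature can reduce $C$. It enters only through a logarithm, however. The first entry stays below $m_{Pl}$ even if $C$ is reduced by a factor $10^{93}$, and the second if it is reduced by $10^{35}$.

For comparison, the black hole solution of Section 4 has $E\le1/2Vr_0<e^{2V^2}/8V^3M$. With the same $M$ and $E_c$ it reaches $V=4.9$, which corresponds to about $0.42\,m_{Pl}$.

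## 7. Traveling Wave Accelerators

It is natural to ask whether a similar law governs all accelerators. Planck energy linacs have been contemplated [14], whereas [1] argues against them and conjectures an acceleration time growing like $W^3$. We show that the ingredients used above cannot exclude them.

*For any $V$ and $E_c$ there are smooth, asymptotically flat Einstein–Maxwell solutions, with $|E|\le E_c$ and $B=0$, in which a given test charge starting from rest gains at least $qV$. The matter obeys the dominant and strong energy conditions. The total mass and the deviation of the metric from flatness can be made arbitrarily small.*

The device is a small capacitor which travels with the particle, much as the wave does in a plasma accelerator [15]. Put $E_1=E_c/4$ and $l=2V/E_1$.

We start from a thin rod. Let $\nu$ be a smooth axisymmetric function with $0\le\nu\le5E_1^2$. Let it equal $5E_1^2$ within distance $d$ of the segment $0\le z\le l$ of the axis, and vanish beyond distance $2d$. In this section derivatives are Euclidean. Solve $\nabla^2H=-4\pi\nu$ with $H\to1$ at infinity. Then

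$$ds^2=-H^{-2}dt^2+H^2d\mathbf x^2,\qquad \phi_0=1-H^{-1}\tag{27}$$

is an exact Majumdar–Papapetrou solution [16]. Its source is dust whose mass and charge densities both equal $\nu/H^3$.

As $d\to0$, the mass $\int\nu\,d^3x$ tends to zero, and $H-1$ and $\nabla H$ tend to zero uniformly. For small $d$ we therefore have $|\nabla\phi_0|\le E_1$, and the dust density is at least $4E_1^2$ within distance $d$ of the segment.

Next choose a smooth profile $\mathcal E(z)\le E_1$ with $\int_0^l\mathcal E\,dz=V$. Let it equal $E_1$ for $z\le l/4$, be positive for $z<l$, and vanish for $z\ge l$. Let $Z(t)$ be the axial trajectory, at rest at $z=0$ when $t=0$, in the auxiliary potential $\phi_0-\int_0^z\mathcal E$. Its energy satisfies

$$W(z)-\frac{m_0}{H(z)}=q\int_0^z\mathcal E+(q-m_0)\left[\frac1{H(z)}-\frac1{H(0)}\right].$$

For small $d$ the right side has positive slope at $z=0$ and is positive for all $z>0$. So $Z\ge0$ at all times, and the particle escapes with a gain $qV+q\phi_0(0)\ge qV$.

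We now supply this force only where it is needed. Let $\mathbf X(t)$ be the position of the particle. Let $\chi(s)$ be smooth and decreasing, equal to one near $s=0$ and to zero for $s\ge1$, with $|\chi'|\le2$. Add to $\phi_0$ the potential

$$\phi_1=-\mathcal E\big(Z(t)\big)\,\big(z-Z(t)\big)\;\chi\!\left(\frac{|\mathbf x-\mathbf X(t)|}{d}\right),\tag{28}$$

with zero vector potential. At the particle, the field coincides with the auxiliary one, so $\mathbf X(t)$ is an actual trajectory. In the metric (27), the orthonormal components of $E$ are those of $-\nabla(\phi_0+\phi_1)$. Since $|\nabla\phi_1|\le3E_1$, we have $|E|\le4E_1=E_c$.

Finally, keep the metric fixed and read off the sources from the field equations, in the manner of Synge [17]. Maxwell's equations define a conserved current confined to the rod. Einstein's equations give

$$T_{\rm matter}=T_{\rm dust}+T_{EM}[\phi_0]-T_{EM}[\phi_0+\phi_1].$$

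The correction to the dust is supported within distance $d$ of the segment and carries no momentum. Its density and principal pressures are bounded in magnitude by $(1+16)E_1^2/8\pi<E_1^2$. Wherever it is present, therefore, $\rho\ge3E_1^2$ and $|p_i|\le E_1^2$. Both energy conditions hold, which completes the proof.

The length of this accelerator grows linearly with the energy, and for $qV\gg m_0$ so does the acceleration time. The example is not a design. It has no equation of state, and it ignores stability and collisions with the rod. It shows that any proof of the full conjecture of [1] must use more than the field equations, these energy conditions, and limits on mass and field strength.

## 8. Summary and Comments

Casher and Nussinov remarked that they knew of no common reason for the failure of their various devices. For steady accelerators Eq. (13) supplies one. A potential gradient gravitates, and the resulting redshift reduces the contribution of every stage nested further inside. The voltage can then grow only like the square root of the logarithm of the mass ratio. In the static case the law is $M\ge m\,e^{2V^2}$, and neither the exponent nor the prefactor can be improved.

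The argument also covers classical Yang–Mills fields with a compact gauge group. In a time independent gauge, with $A_0=0$ on the wall, take $\phi=|A_0|$. Kato's inequality $|\nabla|A_0||\le|DA_0|$ preserves Eq. (10), and the rest of the proof is unchanged.

The bounds concern the energy delivered to the outside by a particle of fixed charge. They do not restrict repeated charge exchange, or the blueshifted energies measured locally near a horizon. We have not shown that the constants for rotating devices, or the term $\epsilon L^2$, are optimal. The conjecture of [1] for time dependent machines built of real materials remains open.
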